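\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[A Polishability criterion]{A Polishability criterion for groups of interval and circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=I$ or $M=\Sc$. Cohen asked for which algebras $\A$ of continuous functions the group $\Diff_+^{k+\A}(M)$, consisting of the $C^k$ diffeomorphisms whose $k$-th derivative lies in $\A$, admits a Polish group topology. We answer this for every $\A$ and every $k$. For $k\geq 2$ such a topology exists if and only if the additive group of $\A$ is Polishable, and for $k=1$ if and only if the multiplicative group of positive elements of $\A$ is Polishable. For Banach algebras both conditions amount to separability, but in general they differ. We also show that $\Diff_+^{k+AC}(M)$ contains every subgroup of $\Diff_+^{k+BV}(M)$ which contains the smooth diffeomorphisms and admits a Polish group topology.
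\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with a question of Cohen \cite{Co}: which smoothness conditions between $C^k$ and $C^{k+1}$ define a Polish group of diffeomorphisms of $M$, where $M$ is the interval $I$ or the circle $\Sc$?

Cohen makes the question precise as follows. Call a real algebra $\A$ with $C^1(M)\subseteq\A\subseteq C(M)$ \emph{admissible} if
\begin{enumerate}
\item the set $\A^+$ of everywhere positive members of $\A$ is closed under $F\mapsto 1/F$, and
\item $F\circ g\in\A$ whenever $F\in\A$ and $g\in\Diff_+^1(M)$.
\end{enumerate}
Each admissible algebra and each $k\geq1$ give a group
\[
\Diff_+^{k+\A}(M)=\{f\in\Diff_+^k(M):f^{(k)}\in\A\}.
\]
The standard examples of admissible algebras are:
\begin{itemize}
\item $AC(M)$, the absolutely continuous functions;
\item $CBV(M)$, the continuous functions of bounded variation;
\item $C^{0,\alpha}(M)$ for $0<\alpha<1$, the H\"older functions; and
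\item $C^{0,1}(M)$, the Lipschitz functions.
\end{itemize}
Their groups are written $\Diff_+^{k+AC}(M)$, $\Diff_+^{k+BV}(M)$, $\Diff_+^{k+\alpha}(M)$ and $\Diff_+^{k+Lip}(M)$. We also write $c^{0,\alpha}(M)$ for the closure of $C^\infty(M)$ in $C^{0,\alpha}(M)$. This is the little H\"older algebra if $\alpha<1$, and it is $C^1(M)$ if $\alpha=1$.

Earlier work treats particular classes. Solecki \cite{So} found a Polish group topology on the group of absolutely continuous interval homeomorphisms with absolutely continuous inverse. Cohen and Kallman \cite{CK} showed that there is none on the bi-Lipschitz group or on $\Diff_+^{1+\alpha}(I)$; Hevessy and Vejnar \cite{HV} recently gave another proof that the bi-Lipschitz group of $I$ is not Polishable. Cohen \cite{Co} proved that $\Diff_+^{k+AC}(M)$ is Polish for all $k\geq1$ and that $\Diff_+^{1+BV}(M)$ has no Polish group topology. He left the bounded variation, H\"older and Lipschitz cases undecided for $k\geq2$. The natural topologies on Sobolev and H\"older groups have also been much studied, see \cite{EM,NR}.

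Our first result answers the question in full. Recall that a subgroup of a Polish group is \emph{Polishable} if it has a Polish group topology for which the inclusion is continuous. We view $\A$ as a subgroup of $(C(M),+)$, and $\A^+$ as a subgroup of the multiplicative group of positive continuous functions.

\begin{thm}[see Theorem \ref{thm_main}]\label{thm_1}
Let $\A$ be any admissible algebra on $M$.
\begin{enumerate}
\item For $k\geq2$, the group $\Diff_+^{k+\A}(M)$ admits a Polish group topology if and only if $(\A,+)$ is Polishable.
\item The group $\Diff_+^{1+\A}(M)$ admits a Polish group topology if and only if $(\A^+,\cdot)$ is Polishable.
\item If $(\A,+)$ is Polishable, then so is $(\A^+,\cdot)$.
\end{enumerate}
\end{thm}

No topology or definability is assumed of $\A$. When $\A$ does have a complete norm, the criterion is very simple.

\begin{cor}[see Corollary \ref{cor_banach}]\label{cor_1}
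Suppose the admissible algebra $\A$ is a Banach space, continuously included in $C(M)$, and let $k\geq1$. Then $\Diff_+^{k+\A}(M)$ admits a Polish group topology if and only if $\A$ is separable.
\end{cor}

Since $AC(M)$ is separable and $CBV(M)$ is not, this contains both existence and non-existence results of \cite{Co}. It also decides every case left open there; see Table \ref{table}.

\begin{table}[ht]
\begin{tabular}{l|c}
$\A$ & is $\Diff_+^{k+\A}(M)$ Polish?\\ \hline
$AC$, \ $W^{1,p}$ $(1<p<\infty)$, \ $c^{0,\alpha}$ & yes\\
$CBV$, \ $C^{0,\alpha}$ $(0<\alpha\leq1)$ & no\\
$\bigcap_{\alpha<\beta}C^{0,\alpha}$ $(0<\beta\leq1)$ & yes\\
$\bigcup_{\alpha>\beta}C^{0,\alpha}$ $(0\leq\beta<1)$ & no
\end{tabular}
\medskip
\caption{Some instances of Theorem \ref{thm_1}, valid for all $k\geq1$.}\label{table}
\end{table}

One would naturally expect the additive criterion to hold for $k=1$ as well, so that the answer never depends on $k$. This is false, and Theorem \ref{thm_1} cannot be simplified in that way.

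\begin{thm}[see Theorem \ref{thm_example}]\label{thm_2}
There is an admissible algebra $\A$ on $I$ such that $\Diff_+^{k+\A}(I)$ admits a Polish group topology for $k=1$, but for no $k\geq2$.
\end{thm}

We do not know whether such an algebra exists on the circle.

It is suggested in \cite{Co} that absolute continuity is the correct substitute for bounded variation from the standpoint of topological groups. Our next result makes this exact. It applies to arbitrary intermediate groups, whether or not they come from an algebra.

\begin{thm}[see Theorems \ref{thm_bv} and \ref{thm_holder}]\label{thm_3}
Let $k\geq1$, and let $G\geq\Diff_+^\infty(M)$ be a group which admits a Polish group topology.
\begin{enumerate}
\item If $G\leq\Diff_+^{k+BV}(M)$, then $G\leq\Diff_+^{k+AC}(M)$.
\item If $M=\Sc$ and $G\leq\Diff_+^{k+Lip}(M)$, then $G\leq\Diff_+^{k+1}(M)$.
\item If $M=\Sc$ and $G\leq\Diff_+^{k+\alpha}(M)$ with $0<\alpha<1$, then $f^{(k)}\in c^{0,\alpha}(M)$ for all $f\in G$.
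\end{enumerate}
\end{thm}

In each case the smaller group is Polish, so it is the largest such $G$. As an aside, we confirm a suspicion recorded by Mann \cite{Ma}: the H\"older and bi-Lipschitz groups of higher-dimensional manifolds have no Polish group topology either (Theorem \ref{thm_higher}).

The main difficulty in Theorem \ref{thm_1} is that an unknown Polish topology on the group is compatible with composition, but has no visible relation to addition of derivatives. We overcome this by averaging the meager ideal of the group over all $C^k$ changes of coordinate. The averaged ideal turns out to be invariant under addition, and a Polish topology can be rebuilt from it. This is carried out in Section 3. Section 4 contains the example for $k=1$, Section 5 the proof of Theorem \ref{thm_3}, and Section 6 the higher-dimensional result.

\section{Preliminaries and notation}

Throughout, $M$ is $I=[0,1]$ or $\Sc=\R/\Z$. Derivatives of circle maps are computed using lifts. We write $fg$ for $f\circ g$ and $e$ for the identity. The group $\Diff_+^k(M)$, $1\leq k\leq\infty$, carries its usual Polish topology.

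Let $k\geq1$, $F\in C^{k-1}(M)$ and $g\in\Diff_+^k(M)$. The chain rule gives
\begin{equation}\label{chain}
(F\circ g)^{(k-1)}=(F^{(k-1)}\circ g)\,(g')^{k-1}+E(F,g).
\end{equation}
Here $E(F,g)$ is a sum, empty if $k\leq2$, of the functions $F^{(j)}\circ g$ with $1\leq j\leq k-2$, multiplied by polynomials in $g',\dots,g^{(k-1)}$. Thus $E(F,g)\in C^1(M)$ and $\|E(F,g)\|_{C^1}\leq C\|F\|_{C^{k-1}}$, where $C$ depends only on a bound for $\|g'\|_{C^{k-1}}$. The factor $(g')^{k-1}$ is of class $C^1$ for every $k\geq1$. Setting $\eta(f)=(\log f')^{(k-1)}$, we obtain
\begin{equation}\label{cocycle}
\eta(fg)=(\eta(f)\circ g)\,(g')^{k-1}+\eta(g)+E(\log f',g).
\end{equation}

We use the following standard facts; see \cite[\S\S9, 15]{Ke}.

\begin{itemize}
\item[(P1)] (Pettis) A nonmeager subgroup of a Polish group which has the Baire property is open. Borel homomorphisms between Polish groups are continuous.
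\item[(P2)] (Lusin--Souslin) A Polishable subgroup $H\leq K$ is Borel in $K$, and its Polish topology has the same Borel sets as its subspace topology. So a continuous map from a Polish space into $K$, with values in $H$, is Borel as a map into $H$. If it is a homomorphism of Polish groups, it is continuous into $H$. In particular the Polish topology on $H$ is unique.
\item[(P3)] If $\varphi:L\to K$ is a continuous homomorphism of Polish groups and $H\leq K$ is Polishable, then $\varphi^{-1}(H)$ is Polishable. Indeed, it can be identified with a closed subgroup of $L\times H$.
\item[(P4)] (Montgomery \cite{Mo}) A group with a Polish topology in which multiplication is separately continuous is a Polish group.
\end{itemize}
By (P2), multiplication is separately continuous on any additively Polishable subring $Q$ of a Polish ring. Hence (P4) gives:
\begin{itemize}
\item[(P5)] A multiplicative group which is an open subset of such a ring $Q$ is a Polish group.
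\end{itemize}

A group of homeomorphisms is \emph{locally moving} if every nonempty open set contains the support of a non-identity element. Every group of diffeomorphisms considered below has this property.

\begin{lemma}\label{lemma_kallman}
Let $N$ be a compact manifold and $G\leq\Homeo(N)$ locally moving. For any Polish group topology on $G$, the inclusion into $\Homeo(N)$ is continuous. If $N=M$ and $G\leq\Diff_+^k(M)$, the inclusion into $\Diff_+^k(M)$ is also continuous.
\end{lemma}

\begin{proof}
By a lemma of Kallman (\cite{Ka}; see \cite[Lemma 2.1]{Ma}), the set $\{g\in G:g(\overline U)\subseteq\overline V\}$ is closed in any Hausdorff group topology on $G$, for all open $U,V\subseteq N$. Hence the evaluation maps $g\mapsto g(x)$ are Borel. The evaluations at a countable dense set generate the Borel sets of $\Homeo(N)$ and of $\Diff_+^k(M)$. Now apply (P1).
\end{proof}

\begin{lemma}\label{lemma_linear}
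Let $X$ be a linear subspace of a separable Banach space $V$.
\begin{enumerate}
\item If $X$ has a complete norm for which $X\to V$ is continuous, then $X$ is Polishable if and only if this norm is separable.
\item If $X$ is the union of a strictly increasing sequence of Borel linear subspaces, then $X$ is not Polishable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is trivial. Suppose $X$ is Polishable, with topology $\sigma$. Scalar multiplication is separately continuous by (P2). It therefore has a point of joint continuity \cite[8.51]{Ke}, and being bi-additive it is jointly continuous. So $(X,\sigma)$ is a completely metrizable topological vector space. By the closed graph theorem, $\sigma$ is the norm topology.

(2) Otherwise one of the subspaces is nonmeager in $X$, hence open, hence of countable index. But a proper real subspace has uncountable index.
\end{proof}

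\section{Polishability in the general case}

We first need a Baire category analogue of the Mackey--Weil theorem on quasi-invariant measures. Characterizations of Polishability by invariant ideals go back to Kechris and Louveau \cite{KL} (see also \cite{So}), and the idea of the next lemma is not new. We prove the version we need.

\begin{lemma}\label{lemma_weil}
Let $B$ be a Borel subgroup of an abelian Polish group $V$. Let $Z$ be a nonempty Polish space and $\pi:Z\to B$ a Borel map. Suppose that whenever $D\subseteq B$ is Borel and $\pi^{-1}(D)$ is meager, $\pi^{-1}(D+b)$ is meager for every $b\in B$. Then $B$ is Polishable.
\end{lemma}

\begin{proof}
We work with Borel sets. Call a subset of $B$ or $B^2$ \emph{null} if its preimage under $\pi$ or $\pi\times\pi$ is meager, and \emph{positive} otherwise. Write $D\subseteq^*E$ if $D\setminus E$ is null. By the Kuratowski--Ulam theorem, a set $S\subseteq B^2$ is null if and only if almost all of its sections, in either direction, are null. Also the set of $x$ for which the section $S_x$ is null is Borel \cite[8.41, 16.1]{Ke}.

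\medskip\noindent\textit{Changes of variable.}
The set $\{(x,y):x-y\in D\}$ has sections $D+y$ in one direction and $x-D$ in the other. So $D$ is null if and only if $-D$ is null. Looking at sections, we see that the bijections $(x,y)\mapsto(x,x\pm y)$ preserve null sets and positive sets. In particular $\{(x,y):x\pm y\in D\}$ is positive if and only if $D$ is.

\medskip\noindent\textit{A countable family of positive sets.}
For each nonempty $U$ in a countable base of $Z$, take a maximal disjoint family of positive sets $C\subseteq B$ such that $\pi^{-1}(C)\cap U$ is meager. This family is countable. Let $D_U$ be the complement of its union. Then $\pi^{-1}(D_U)$ is comeager in $U$, so $D_U$ is positive. By maximality, $D_U\subseteq^*D$ whenever $\pi^{-1}(D)$ is comeager in $U$. Thus every positive subset of $B$ almost contains some $D_U$.

Similarly, every positive $S\subseteq B^2$ almost contains a rectangle $D_U\times D_{U'}$. Indeed, the preimage of $S$ is comeager in some $U\times U'$. For comeager many $z\in U$ we then have $D_{U'}\subseteq^*S_{\pi(z)}$. Hence $D_U\subseteq^*\{x:D_{U'}\subseteq^*S_x\}$, as required.

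\medskip\noindent\textit{A group topology.}
For positive $D,E\subseteq B$ define the Borel sets
\[
[D,E]=\{b\in B:D\cap(E+b)\text{ is positive}\},\qquad N(D)=[D,D].
\]
The set $[D,E]$ is nonempty, because the image of $D\times E$ under $(x,y)\mapsto(x,x-y)$ is positive. Each $N(D)$ is symmetric and contains $0$. If $b\in[D,E]$ and $F=D\cap(E+b)$, then
\begin{equation}\label{open}
N(F)\subseteq N(D)\cap N(E)\quad\text{and}\quad b+N(F)\subseteq[D,E].
\end{equation}

Given a positive $D$, choose positive $E,F$ with $E\times F\subseteq^*\{(x,y):x+y\in D\}$. Let $a\in N(E)$ and $b\in N(F)$. For almost every $(x,y)$ in the positive rectangle $(E\cap(E+a))\times(F\cap(F+b))$, both $x+y$ and $x+y-a-b$ lie in $D$. So $D\cap(D+a+b)$ is positive. This shows that $N(E)+N(F)\subseteq N(D)$.

Consequently the sets $N(D)$ form a base at $0$ for a group topology $\sigma$ on $B$. By \eqref{open}, each $[D,E]$ is $\sigma$-open. The sets $N(D_U)$ form a countable base at $0$. If $W$ is an open neighborhood of $0$ in $V$, some translate of $W$ meets $B$ in a positive set $D$, and $N(D)\subseteq W-W$. So $\sigma$ refines the topology inherited from $V$, and $\sigma$ is metrizable.

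\medskip\noindent\textit{Separability.}
Fix a positive $D$ and choose $b_U\in[D_U,D]$ for each $U$. The complement of $\bigcup_U(D+b_U)$ almost contains no $D_U$, so it is null. Any translate $D+b$ therefore meets some $D+b_U$ in a positive set, and then $b\in b_U+N(D)$. Thus countably many translates of $N(D)$ cover $B$. It follows that $\sigma$ is second countable, that $\sigma$-open sets are Borel, and that nonempty $\sigma$-open sets are positive.

\medskip\noindent\textit{Completeness.}
Let $D$ be positive, and choose positive $E,F$ with $E\times F\subseteq^*\{(x,y):x-y\in D\}$. Substituting $b=x-y$ shows that $[E,F]\subseteq^*D$. If $D$ is also $\sigma$-closed, then $[E,F]\setminus D$ is open and null, hence empty. So closed nowhere dense subsets of $(B,\sigma)$ are null, and $(B,\sigma)$ is nonmeager in itself.

Let $\widehat B$ be the completion of $(B,\sigma)$, which is a Polish group. The map $B\to\widehat B$ is Borel, so its image is analytic. The image is also dense and nonmeager. By (P1) it is all of $\widehat B$.
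\end{proof}

The next theorem is the core of the argument. It uses no multiplicative structure.

\begin{thm}\label{thm_module}
Let $k\geq1$. Let $B$ be an additive subgroup of $C^{k-1}(M)$ which contains the constants and satisfies $B\circ f=B$ for all $f\in\Diff_+^k(M)$. Then
\[
G_B=\{f\in\Diff_+^k(M):\log f'\in B\}
\]
is a Polishable subgroup of $\Diff_+^k(M)$ if and only if $B$ is a Polishable subgroup of $C^{k-1}(M)$.
\end{thm}

\begin{proof}
The identity $\log(gf)'=(\log g')\circ f+\log f'$ shows that $G_B$ is a group.

\medskip\noindent\textit{From $B$ to $G_B$.}
Give $B$ its Polish topology. For fixed $f$, the map $b\mapsto b\circ f$ is continuous on $B$ by (P2). For fixed $b$, the map $f\mapsto b\circ f$ from $\Diff_+^k(M)$ to $B$ is Borel, so its restriction to some comeager set $C$ is continuous. Given $f_n\to f$, choose $g\in f^{-1}C\cap\bigcap_nf_n^{-1}C$. Then $b\circ f_n\circ g\to b\circ f\circ g$ in $B$. Composing with $g^{-1}$ gives $b\circ f_n\to b\circ f$. So $f\mapsto b\circ f$ is continuous everywhere.

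The map $f\mapsto(f,\log f')$ identifies $G_B$ with a closed subset of $\Diff_+^k(M)\times B$. By what we have just shown, left and right translations are continuous in the resulting Polish topology. Now apply (P4).

\medskip\noindent\textit{From $G_B$ to $B$.}
Put
\[
\Gamma=\{f\in\Diff_+^k(M):f(0)=0\},\qquad V=\{F\in C^{k-1}(M):F(0)=0\}.
\]
The map $c:\Gamma\to V$ given by $c(f)=\log f'-\log f'(0)$ is a homeomorphism. Its inverse sends $F$ to $x\mapsto\int_0^x\exp F\big/\int_0^1\exp F$. Moreover
\[
c(gf)=c(g)\circ f+c(f).
\]
Let $B_0=B\cap V$ and $G_0=G_B\cap\Gamma=c^{-1}(B_0)$. We give $G_0$ the Polish topology it has as a closed subgroup of $G_B$. By (P2), $B_0=c(G_0)$ is Borel in $V$. Define
\[
\pi:\Gamma\times G_0\to B_0,\qquad \pi(f,g)=c(g)\circ f=c(gf)-c(f).
\]
This map is continuous into $V$. We check the hypothesis of Lemma \ref{lemma_weil}.

Fix $b\in B_0$. For $f\in\Gamma$ let $f_b=c^{-1}(c(f)-b)$, so that $f\mapsto f_b$ is a homeomorphism of $\Gamma$. Let $u=ff_b^{-1}$. Then $c(u)\circ f_b=c(f)-c(f_b)=b$. Hence $c(u)=b\circ f_b^{-1}\in B_0$, that is, $u\in G_0$. For every $g\in G_0$ we have
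\[
\pi(f_b,gu)=c(gf)-c(f_b)=\pi(f,g)+b.
\]
So for Borel $D\subseteq B_0$, the section of $\pi^{-1}(D+b)$ over $f_b$ is a right translate in $G_0$ of the section of $\pi^{-1}(D)$ over $f$. One of these sections is meager in $G_0$ exactly when the other is. By the Kuratowski--Ulam theorem, $\pi^{-1}(D+b)$ is meager whenever $\pi^{-1}(D)$ is.

Lemma \ref{lemma_weil} shows that $B_0$ is Polishable, and hence so is $B=\R\oplus B_0$.
\end{proof}

\begin{thm}\label{thm_main}
Let $\A$ be admissible. For $k\geq2$, the group $\Diff_+^{k+\A}(M)$ admits a Polish group topology if and only if $(\A,+)$ is Polishable. The group $\Diff_+^{1+\A}(M)$ admits one if and only if $(\A^+,\cdot)$ is Polishable. The first condition implies the second.
\end{thm}

\begin{proof}
By Lemma \ref{lemma_kallman}, admitting a Polish group topology is equivalent here to being Polishable in $\Diff_+^k(M)$. For $k=1$, apply Theorem \ref{thm_module} to $B=\log\A^+$.

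For $k\geq2$, let $B=\{F\in C^{k-1}(M):F^{(k-1)}\in\A\}$. It is invariant under $\Diff_+^k(M)$ by \eqref{chain}. The functions $f'$, $1/f'$ and $\eta(f)-f^{(k)}/f'$ are of class $C^1$, so $G_B=\Diff_+^{k+\A}(M)$. It remains to compare $B$ with $\A$. If $\A$ is Polishable, so is $B$, by (P3). Conversely, let $JF(x)=\int_0^x(F-\int_MF)$. Then $J^{k-1}:C(M)\to C^{k-1}(M)$ is continuous and linear, and $(J^{k-1}F)^{(k-1)}-F$ is constant. So $\A$ is the preimage of $B$ under $J^{k-1}$, and (P3) applies again.

The last assertion follows from (P5), since $\A^+$ is open in $\A$.
\end{proof}

\begin{cor}\label{cor_banach}
If an admissible algebra $\A$ is a Banach space continuously included in $C(M)$, then $\log\A^+=\A$. For each $k\geq1$, the group $\Diff_+^{k+\A}(M)$ admits a Polish group topology if and only if $\A$ is separable.
\end{cor}

\begin{proof}
By the closed graph and uniform boundedness theorems, $\A$ is a Banach algebra in an equivalent norm. So $\exp\A\subseteq\A^+$. For $F\in\A^+$ we have
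\[
\log F=\int_0^1\frac{F-1}{1+t(F-1)}\,dt,
\]
and the integrand is a continuous $\A$-valued function of $t$. Thus $\log\A^+=\A$, and the two conditions in Theorem \ref{thm_main} coincide. Now apply Lemma \ref{lemma_linear}(1).
\end{proof}

This gives the first two rows of Table \ref{table}. The algebras in the last two rows also satisfy $\log\A^+=\A$. The intersection equals $\bigcap_{\alpha<\beta}c^{0,\alpha}$, which is a separable Fr\'echet space, and Lemma \ref{lemma_linear}(2) applies to the union.

\section{Polishability in the case $k=1$}

Our model for Theorem \ref{thm_2} is the field of formal Laurent series $\R((t))$. Its multiplicative group $\Z\times\R[[t]]^\times$ is Polish, while its additive group is the strictly increasing union of the subspaces $t^{-n}\R[[t]]$. To reproduce this behavior with continuous functions, we use series which can be approximated extremely well by rational functions. Such series are quasi-analytic, an idea we take from Gonchar \cite{Go}.

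Let $\Lambda=\R[[s]]\times\R[[t]]$, with the topology of coefficientwise convergence. We identify a rational function $r(X)$ having no pole at $0$ or $1$ with $(r(s),r(1+t))\in\Lambda$. For any $f\in\Lambda$, write $f(0)$ and $f(1)$ for the constant terms of its two components. Let $|f|_N$ be the largest absolute value of a coefficient of index at most $N$ in either component.

\begin{lemma}\label{lemma_ring}
There is an additively Polishable subring $P$ of $\Lambda$, containing $\R[X]$, such that for all $f\in P$:
\begin{enumerate}
\item if $f(0)f(1)\neq0$, then $1/f\in P$;
\item if $f(1)=0$, then $f\in(X-1)P$;
\item if either component of $f$ is zero, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\|p\|_1$ for the sum of the absolute values of the coefficients of a polynomial $p$. For $j\geq0$, let $R_j$ be the set of quotients $p/q$ with
\[
\deg p,\ \deg q\leq j,\qquad\|p\|_1+\|q\|_1\leq2^j,\qquad|q(0)|,\ |q(1)|\geq1.
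\]
These sets are compact in $\Lambda$, symmetric and increasing, and $R_0=\{0\}$. Both $R_i+R_j$ and $R_iR_j$ are contained in $R_{i+j}$.

\medskip\noindent\textit{The topology.}
For $f\in\Lambda$, let $\rho(f)\in[0,\infty]$ be the infimum of all $\epsilon>0$ such that
\[
\text{for every $N\geq1$ there is $r\in R_{\lfloor\epsilon\log N\rfloor}$ with $|f-r|_N\leq\epsilon2^{-N}$.}
\]
The function $\rho$ is symmetric and subadditive. It is lower semicontinuous because each $R_j$ is compact. Since $R_0=\{0\}$, the condition $\rho(f_n)\to0$ implies $f_n\to0$ in $\Lambda$. Hence $\rho(f-g)$ is a complete invariant metric, with the value $\infty$ allowed. Let $P$ be the $\rho$-closure of $\bigcup_jR_j$.

If $r_n\to r$ in $\Lambda$ and all these lie in $R_j$, then $\rho(r_n-r)\to0$. Indeed, $r_n-r\in R_{2j}$ is its own approximant when $\epsilon\log N\geq2j$, and for large $n$ the approximant $0$ serves for the finitely many other $N$. So each $R_j$ is $\rho$-separable, and $P$ is a Polishable subgroup of $\Lambda$.

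We claim that $f\in P$ if and only if
\begin{equation}\label{approx}
\begin{gathered}
\text{there are $r_N\in R_{j_N}$, with $j_N=o(\log N)$,}\\
\text{such that $|f-r_N|_N\leq2^{-N}$ for all large $N$.}
\end{gathered}
\end{equation}
If $f\in P$ and $0<\epsilon<1$, choose $j$ and $r\in R_j$ with $\rho(f-r)<\epsilon$. This gives approximants in $R_{j+\lfloor\epsilon\log N\rfloor}$ for all $N$, and letting $\epsilon\to0$ slowly gives \eqref{approx}. Conversely, assume \eqref{approx} and fix $\epsilon>0$. For large $K$ we have $\rho(f-r_K)\leq\epsilon$: use the approximant $0$ when $N\leq K/2$, and $r_{2N}-r_K$ when $N>K/2$. This proves the claim.

\medskip\noindent\textit{Estimates.}
Let $f\in P$. Replacing $r_N$ by $r_{N^4}$ in \eqref{approx}, we may assume that $|f-r_N|_N\leq2^{-N^4}$ for large $N$. Write $r_N=p_N/q_N$ as in the definition of $R_{j_N}$. Then $|p_N|_N,|q_N|_N\leq4^{j_N}\leq N$ for large $N$.

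In general $|gh|_N\leq(N+1)|g|_N|h|_N$. Also, if $|g(0)|,|g(1)|\geq\delta$ and $|g|_N\leq K$, where $0<\delta\leq1\leq K$, then the recursion for the coefficients of $1/g$ gives
\[
|1/g|_N\leq((N+1)K/\delta)^{N+1}.
\]
So $|1/q_N|_N$, $|r_N|_N$ and $|f|_N$ are at most $2^{O(N\log N)}$. If $f(0)f(1)\neq0$, then $|1/f|_N$ and $|1/r_N|_N$ are at most $2^{O(N^2\log N)}$. An error of $2^{-N^4}$, multiplied by boundedly many factors of these sizes, is still below $2^{-N}$ for large $N$.

\medskip\noindent\textit{Algebraic properties.}
By these estimates, the products of the approximants of two members of $P$ satisfy \eqref{approx} for their product. So $P$ is a ring.

For (1), the numbers $|p_N(0)|$ and $|p_N(1)|$ are eventually bounded below, so $1/r_N\in R_{j_N+O(1)}$. Since $1/f-1/r_N=(r_N-f)/(fr_N)$, the element $1/f$ satisfies \eqref{approx}.

For (2), write $f=(X-1)g$ with $g\in\Lambda$, and let $\tilde p_N=(p_N-p_N(1))/(X-1)$. Then $\tilde p_N/q_N\in R_{2j_N}$, and
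\[
(X-1)(g-\tilde p_N/q_N)=f-r_N+p_N(1)/q_N.
\]
Here $|p_N(1)|=|r_N(1)q_N(1)|\leq N2^{-N^4}$. Since $|h|_{N-1}\leq N|(X-1)h|_N$ for all $h\in\Lambda$, the element $g$ satisfies \eqref{approx}.

For (3), suppose one component of $f$ vanishes. At the corresponding point, the Taylor coefficients of $r_N$ up to index $N$ are at most $2^{-N^4}$ in absolute value. The polynomial $p_N=q_Nr_N$ has degree at most $j_N\leq N$, so all its Taylor coefficients at that point are at most $N(N+1)2^{-N^4}$. Re-expanding at the other point costs a factor of at most $(j_N+1)2^{j_N}$. Hence $|r_N|_N=|p_N/q_N|_N\to0$, and $f=0$.
\end{proof}

By (3), we may identify $P$ with its projection to $\R[[s]]$. Define the algebra
\[
O=\bigcup_{n\geq0}(s-1)^{-n}P\subseteq\R[[s]].
\]

\begin{lemma}\label{lemma_local}
This union is strictly increasing. The members of $O$ with nonzero constant term form a Polishable subgroup $O^\times$ of $\R[[s]]^\times$.
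\end{lemma}

\begin{proof}
The element $X-1$ vanishes at $1$, so it is not invertible in $P$. This gives the first statement.

Let $f\in P$ with $f(0)\neq0$. By Lemma \ref{lemma_ring}(3), its second component is nonzero, of order $n$ say. By parts (2) and (1) of that lemma, $f=(X-1)^ng$ with $g$ in the unit group $P^\times=\{g\in P:g(0)g(1)\neq0\}$. Thus $O^\times$ is the image of $\Z\times P^\times$ under the continuous injective homomorphism $(n,g)\mapsto(s-1)^ng$. Finally, $P^\times$ is open in $P$, so it is a Polish group by (P5).
\end{proof}

\begin{thm}\label{thm_example}
There is an admissible algebra $\A$ on $I$ such that $(\A^+,\cdot)$ is Polishable and $(\A,+)$ is not. Consequently $\Diff_+^{k+\A}(I)$ admits a Polish group topology only for $k=1$.
\end{thm}

\begin{proof}
Let $\ell(x)=1/\log(3+\log(1/x))$ for $0<x\leq1$, and $\ell(0)=0$. Let $\mathcal E$ be the algebra of all $F\in C(I)$ for which there are $a_0,a_1,\ldots\in\R$ such that every function
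\[
F_n=\ell^{-n}\Big(F-\sum_{i\leq n}a_i\ell^i\Big)
\]
tends to $0$ at $0$. Put $TF=\sum_ia_is^i$ and $F_n(0)=0$. The map $F\mapsto(TF,(F_n)_n)$ identifies $\mathcal E$ with the closed subspace of $\R[[s]]\times C(I)^{\mathbb N}$ defined by $F_n(0)=0$ and $F_n=\ell\cdot(a_{n+1}+F_{n+1})$. So $\mathcal E$ is Polishable, and $T:\mathcal E\to\R[[s]]$ is a continuous algebra homomorphism. It is onto: by Borel's lemma every series is the Taylor series of a smooth function $\psi$, and we may take $F=\psi\circ\ell$.

Since $x=o(\ell(x)^n)$ for all $n$, every $F\in C^1(I)$ lies in $\mathcal E$, with $TF=F(0)$. If $F\in\mathcal E$ is positive, then $1/F\in\mathcal E$. If $u\in\Diff_+^1(I)$, then $\log(u(x)/x)$ is bounded. So as $x\to0$,
\[
\ell(u(x))-\ell(x)=O(1/\log(1/x))=o(\ell(x)^n)\quad\text{for all }n.
\]
Therefore $F\circ u\in\mathcal E$ and $T(F\circ u)=TF$ for all $F\in\mathcal E$.

Let $\A=T^{-1}(O)$. It is admissible by these remarks and Lemma \ref{lemma_local}. The group $\mathcal E^+$ is Polish by (P5), and $\A^+$ is the preimage of $O^\times$ under $T:\mathcal E^+\to\R[[s]]^\times$. So $\A^+$ is Polishable by (P3).

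On the other hand, $\A$ is the strictly increasing union of the linear subspaces $T^{-1}((s-1)^{-n}P)$. These are Borel in $C(I)$ by (P2) and (P3). By Lemma \ref{lemma_linear}(2), $\A$ is not Polishable. The last assertion now follows from Theorem \ref{thm_main}.
\end{proof}

\section{Non-Polishability in the bounded variation and H\"older cases}

In this section $G$ is a group with $\Diff_+^\infty(M)\leq G\leq\Diff_+^k(M)$, equipped with a Polish group topology. Both inclusions are continuous, by Lemma \ref{lemma_kallman} and (P2). Convergence of group elements means convergence in $G$.

Let $R_t$ now denote rotation by $t$ if $M=\Sc$, and the flow of $x(1-x)\partial_x$ if $M=I$. Then $R_t\to e$ as $t\to0$. For each Banach algebra $\A$ used below, Section 3 shows that $f\in\Diff_+^{k+\A}(M)$ if and only if $\eta(f)\in\A$.

Both proofs follow the same plan. The Baire category theorem bounds a suitable quantity near the identity, and a doubling argument then forces its upper limit at the identity to be zero. The first proof uses the observation of Wiener and Young \cite{WY} that almost every translate of a singular measure is singular to a given measure.

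\begin{thm}\label{thm_bv}
If $G\leq\Diff_+^{k+BV}(M)$, then $G\leq\Diff_+^{k+AC}(M)$.
\end{thm}

\begin{proof}
For $g\in G$, let $\mu_g$ be the singular part of the Stieltjes measure $d\eta(g)$, and let $\|\mu_g\|$ be its total variation. This measure has no atoms. We must show that it vanishes. Writing $g^*\mu(S)=\mu(g(S))$, we get from \eqref{cocycle}
\begin{equation}\label{singular}
\mu_{fg}=(g')^{k-1}g^*\mu_f+\mu_g.
\end{equation}

The sets of $g\in G$ for which $\eta(g)$ has variation at most $n$ are closed and cover $G$. So one of them contains a neighborhood of some $g_0$. For $g$ near $e$ we then have $\|\mu_{gg_0}\|,\|\mu_{g_0}\|\leq n$, and \eqref{singular} bounds $\|\mu_g\|$. Therefore
\[
\kappa=\limsup_{g\to e}\|\mu_g\|<\infty.
\]

Let $f,g\in G$, and let $S$ be a Lebesgue null Borel set in the interior of $M$ which carries $\mu_f$. For every $x\in M$, the set $\{t:R_tg(x)\in S\}$ is Lebesgue null. By Fubini's theorem, $|\mu_g|((R_tg)^{-1}S)=0$ for almost every $t$. For such $t$ the measures $(R_tg)^*\mu_f$ and $\mu_{R_tg}=\mu_g$ are mutually singular, so \eqref{singular} gives
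\begin{equation}\label{doubling}
\|\mu_{fR_tg}\|\geq\big(\min(R_tg)'\big)^{k-1}\|\mu_f\|+\|\mu_g\|.
\end{equation}

Choose $g_n\to e$ with $\|\mu_{g_n}\|\to\kappa$. Choose $t_n\to0$ so that \eqref{doubling} holds with $f=g=g_n$ and $t=t_n$. Since $g_nR_{t_n}g_n\to e$, we get $\kappa\geq2\kappa$. Thus $\kappa=0$.

Finally let $h\in G$, and choose $t_n\to0$ so that \eqref{doubling} holds with $f=h^{-1}$ and $g=h$. Since $h^{-1}R_{t_n}h\to e$, we get $\|\mu_h\|\leq\kappa=0$.
\end{proof}

\begin{thm}\label{thm_holder}
Let $M=\Sc$ and $0<\alpha\leq1$. If $f^{(k)}\in C^{0,\alpha}(M)$ for all $f\in G$, then $f^{(k)}\in c^{0,\alpha}(M)$ for all $f\in G$.
\end{thm}

\begin{proof}
Let $[F]$ be the supremum of $|F(y)-F(x)|/(y-x)^\alpha$ over $0<y-x\leq1/4$. By \eqref{cocycle},
\begin{equation}\label{holder}
[\eta(fg)-\eta(g)]\leq C\big([\eta(f)]+\|\log f'\|_{C^{k-1}}\big),
\end{equation}
where $C$ depends only on a bound for $\|g'\|_{C^{k-1}}$. One of the closed sets $\{g\in G:[\eta(g)]\leq n\}$ contains a neighborhood of some $g_0$. Applying \eqref{holder} to the product $(gg_0)g_0^{-1}$ shows that
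\[
\kappa=\limsup_{g\to e}\,[\eta(g)]<\infty.
\]

Choose $g_n\to e$ and $x_n<y_n\leq x_n+1/4$ so that $\Delta_n\eta(g_n)\to\kappa$, where
\[
\Delta_nF=|F(y_n)-F(x_n)|/(y_n-x_n)^\alpha.
\]
Take lifts of the $g_n$ which tend to the identity. Let
\[
v_n(x)=x+a_n+b_n\sin2\pi(x-x_n),
\]
with $a_n,b_n$ chosen so that $v_n$ agrees with $g_n$ at $x_n$ and $y_n$. Then $a_n\to0$. Since $\sin2\pi d\geq4d$ for $0\leq d\leq1/4$, we also have $|b_n|\leq\frac14\sup|g_n'-1|\to0$. Thus $v_n\to e$ in $\Diff_+^\infty(M)$, and hence in $G$.

The maps $h_n=v_n^{-1}g_n$ tend to $e$ and fix $x_n$ and $y_n$. By \eqref{holder}, $\Delta_n\eta(h_n)\to\kappa$. At the two fixed points, \eqref{cocycle} reads
\[
\eta(h_n^2)=\eta(h_n)\big(1+(h_n')^{k-1}\big)+E(\log h_n',h_n).
\]
Here $\eta(h_n)\to0$ uniformly, while $(h_n')^{k-1}\to1$ and $E(\log h_n',h_n)\to0$ in $C^1$. Hence $\Delta_n\eta(h_n^2)\to2\kappa$. As $h_n^2\to e$, we conclude that $\kappa=0$.

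Now let $h\in G$ and $f_t=R_{-t}hR_th^{-1}$. Then $f_t\to e$ as $t\to0$, and $\eta(f_th)=\eta(h)\circ R_t$. By \eqref{holder} and $\kappa=0$, we have $[\eta(h)\circ R_t-\eta(h)]\to0$. So the convolutions of $\eta(h)$ with smooth approximate identities of shrinking support converge to $\eta(h)$ in $C^{0,\alpha}(M)$. That is, $\eta(h)\in c^{0,\alpha}(M)$.
\end{proof}

\section{Non-Polishability in higher dimensions}

We do not have an analogue of Theorem \ref{thm_1} in higher dimensions. The classical H\"older and Lipschitz cases, however, follow quickly from Section 2, because these groups contain large abelian groups of shears.

\begin{thm}\label{thm_higher}
Let $N$ be a compact smooth manifold of dimension $n\geq2$. There is no Polish group topology on the group of bi-Lipschitz homeomorphisms of $N$, or on the group of $C^{k,\alpha}$ diffeomorphisms of $N$ for any $k\geq1$ and $0<\alpha\leq1$.
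\end{thm}

\begin{proof}
Let $G$ be one of these groups, taking $(k,\alpha)=(0,1)$ in the bi-Lipschitz case. Work in a chart $\R^{n-1}\times\R$ of $N$. Let $\phi_t$ be the flow of a compactly supported smooth vector field on $\R$ which does not vanish at $0$. Let $V$ be the separable Banach space of continuous functions on $\R^{n-1}$ supported in the closed unit ball. For $F\in V$, define
\[
g_F(x,y)=(x,\phi_{F(x)}(y))
\]
in the chart, and extend by the identity.

The map $F\mapsto g_F$ is a continuous homomorphism from $V$ to $\Homeo(N)$. Since $t\mapsto\phi_t(0)$ is a diffeomorphism onto an open interval, $g_F\in G$ if and only if $F$ is of class $C^{k,\alpha}$. If $G$ had a Polish group topology, then $V\cap C^{k,\alpha}$ would be Polishable in $V$, by Lemma \ref{lemma_kallman} and (P3). But this is a non-separable Banach space in its $C^{k,\alpha}$ norm, which contradicts Lemma \ref{lemma_linear}(1).
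\end{proof}

\end{document}
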